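# Benchmarking Observational Studies beyond the End of Trial Follow-up

Claude

*Autonomous unpublished manuscript*

## Abstract

An observational study (OS) can be compared with a randomized controlled trial (RCT) only until the trial ends, yet the OS is needed most for the years that follow. We determine how much the comparison reveals about those years. We allow a hidden confounder of unknown distribution that multiplies the hazard by a factor in $[1,\Gamma]$. The baseline hazards, the treatment effect and their dependence on covariates are unrestricted. Neither study alone identifies the long-term effect, but together they do, however short the trial. With $n$ trial patients and an accurately fitted OS, the minimax error at a later horizon is $n^{-\theta/2+o(1)}$, where $\theta$ is an explicit function of $\Gamma$ and of the cumulative hazards in the OS. An instance-wise signal attains this rate and gives a finite-sample test that can certify the OS as well as falsify it. For the gain in life expectancy, the minimax error is of exact order $(\log n)^{-2/(\Gamma-1)}$.

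## 1 INTRODUCTION

Treatment decisions often depend on what happens over decades. Randomized controlled trials (RCTs) remove confounding, but they usually stop after a few years. Registries and health records follow patients for much longer, but an observational study (OS) built on them may be biased by risk factors that nobody recorded. A natural strategy is to benchmark the OS against the trial where both have data, and then to rely on the OS where the trial has none.

The first half of this strategy is well developed. Hussain et al. (2022, 2023) test whether the two studies give the same conditional treatment effects. De Bartolomeis et al. (2024) turn the comparison into a lower bound on hidden confounding. Demirel et al. (2024) extend the kernel test of Hussain et al. (2023) to right-censored outcomes. They require either that every possible event time can be observed in both studies, or that both studies are censored in the same way. Neither condition covers a trial that ends while the OS continues. These methods also leave the second half of the strategy open. Passing a test gives no guarantee about later times, and failing it does not say how to repair the OS.

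Some assumption must connect early times with late ones. We use the classical model of hidden risk in survival analysis, in which an unmeasured factor acts proportionally on the hazard (Vaupel et al., 1979; Lin et al., 1998), and we remove its parametric components. In sensitivity analysis, a bound on such a factor yields an interval that does not shrink with more data. With a short trial, the interval shrinks to a point and the bound determines the speed.

**Our Contributions.** In Section 3.1 we show that the long-term effect is identified. In Section 3.2 we construct a signal for survival at times when no trial patient is under observation, and use it to correct, falsify or certify the OS. In Section 3.3 we prove our main result, that the resulting rate is minimax optimal. Table 1 gives an overview, and all proofs are in the appendix.

| Target | Result | Where |
|---|---|---|
| Survival after the trial ends | Identified, even if $\Gamma=\infty$ | Theorem 1 |
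| Effect at a fixed horizon, with OS fit error $\eta$ | Minimax error $(n^{-1/2}+\eta)^{\theta_*+o(1)}$ | Theorems 3, 4 |
| Gain in life expectancy | Minimax error $\asymp(\log n)^{-2/(\Gamma-1)}$ | Theorem 5 |
| Fixed horizon, finitely many strata | Error $n^{-1/2+o(1)}$ at each distribution | Proposition 1 |

*Table 1: What a trial of $n$ patients reveals after it ends. The last two rows take the OS as known.*

## 2 NOTATION AND BACKGROUND

**Notation.** Let $X$ denote covariates, $A\in\{0,1\}$ the treatment, $Y(a)$ the potential event times and $C$ the censoring time. We observe $X$, $A$, $\tilde Y=\min(Y,C)$ and $\mathbf 1\{Y\le C\}$. The RCT has $S=0$ and the OS has $S=1$. The trial contains $n$ i.i.d. patients and ends at time $\tau$. The horizon of interest is $T>\tau$. Expectations are under the trial distribution, whose covariate law is $P_X$. Write

$$\bar F_{s,a}(t\mid x)=P(Y>t\mid X=x,S=s,A=a),\qquad H_a(t\mid x)=-\log\bar F_{1,a}(t\mid x).$$

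The conditional and average treatment effects at the horizon are

$$\mathrm{CATE}_T(x)=\bar F_{0,1}(T\mid x)-\bar F_{0,0}(T\mid x),\qquad \mathrm{ATE}_T=\mathbb E[\mathrm{CATE}_T(X)].$$

The long-term bias of the OS is measured by

$$D(x)=\mathrm{CATE}_T(x)-\{\bar F_{1,1}(T\mid x)-\bar F_{1,0}(T\mid x)\}.$$

**Hidden Confounding.** An unobserved variable $U$, with values in an arbitrary space, may drive both treatment choice and trial participation.

**Assumption 1 (Validity given $U$).** We have $Y=Y(A)$, $Y(a)\perp(A,S)\mid X,U$, and $A\perp U\mid X,S=0$. For some $B>1$, both $a$ and $P_X$-almost every $x$, we have $P(S=1,A=a\mid x)>0$ and
$$P(U\in\cdot\mid x,S=0)\le B\,P(U\in\cdot\mid x,S=1,A=a).$$

**Assumption 2 (Proportional hidden risk).** For some $\Gamma>1$,
$$P(Y(a)>t\mid X,U)=\exp\{-w_a(X,U)\Lambda_a(t\mid X)\},\qquad 1\le w_a\le\Gamma,$$
where $\Lambda_a(\cdot\mid x)$ is finite, continuous and nondecreasing, with $\Lambda_a(0\mid x)=0$.

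The functions $w_a$ and $\Lambda_a$ and the laws of $U$ are unknown, and may depend on $x$ in any measurable way. In particular, the treatment effect may fade, grow or reverse after $\tau$. Throughout, $\gamma=\Gamma-1$.

**Assumption 3 (Censoring).** We have $Y\perp C\mid X,A,S$. In the OS, $P(C>T\mid X,A,S=1)>0$. In the trial $C\le\tau$, and the probabilities $P(A=a\mid X,S=0)$ and $P(C\ge t\mid X,A,S=0)$, $t\le\tau$, are known and at least $\kappa>0$.

During follow-up, the usual weighted signal

$$\xi_a(t)=\frac{\mathbf 1\{A=a,\ \tilde Y\ge t\}}{P(A=a\mid X,S=0)\,P(C\ge t\mid X,A=a,S=0)},\qquad t\le\tau,$$

satisfies $0\le\xi_a(t)\le\kappa^{-2}$ and $\mathbb E[\xi_a(t)\mid X]=\bar F_{0,a}(t\mid X)$. After $\tau$ its denominator is zero.

## 3 BENCHMARKING BEYOND FOLLOW-UP

### 3.1 Identification

The trial alone cannot identify $\mathrm{ATE}_T$, because $\Lambda_a$ is free after $\tau$. The OS alone cannot, because the law of $U$ in the trial is unknown. We combine them by using the cumulative hazard of the OS as a clock.

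Fix $(a,x)$. Let $\mu$ and $\nu$ be the laws of $w_a(x,U)$ in arm $a$ of the OS and in the trial. Put $L_\mu(z)=\int e^{-zw}\mu(dw)$ and $\varphi=-\log L_\mu$. Then $\bar F_{1,a}=L_\mu(\Lambda_a)$ and $\bar F_{0,a}=L_\nu(\Lambda_a)$. Eliminating $\Lambda_a$ gives

$$\bar F_{0,a}(t\mid x)=e^{-H_a(t\mid x)}R_{a,x}\big(H_a(t\mid x)\big),\qquad R_{a,x}(h)=e^hL_\nu(\varphi^{-1}(h)).\tag{1}$$

We call $R_{a,x}$ the *link*. It equals one when there is no hidden bias.

**Theorem 1.** *Suppose Assumptions 1–3 hold, except that $w_a$ may take any values in $(0,\infty)$ and the bound $B$ is dropped. If $H_a(\tau\mid x)>0$, then $\bar F_{0,a}(t\mid x)$ is identified for all $t\le T$. If moreover the two studies have the same survival curve for $(a,x)$ on $[0,\tau]$, then $\mu=\nu$ and the curves agree at all times.*

Thus an arm-by-arm benchmark misses no hidden bias in this model. The proof uses analytic continuation, which can be very unstable. The rest of the paper measures that instability.

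### 3.2 A Signal for Survival after Follow-up

The link involves the inverse of an unknown Laplace transform. Our first step finds a domain on which all such inverses exist. Let

$$\Sigma=\{z\in\mathbb C:|\operatorname{Im}z|<\pi/\gamma\},\qquad K=\frac{\pi(\Gamma+1)}{2(\Gamma-1)}.$$

**Lemma 1.** *Under Assumptions 1 and 2, every link extends analytically to $\Sigma$, where $|R_{a,x}|\le KB$. The map $e^{-h}\mapsto e^{-h}R_{a,x}(h)$ is $B$-Lipschitz on $(0,1]$.*

**The Exponent.** Suppose the clock reads $h_0>0$ at the end of the trial and $h\ge h_0$ at the horizon. Put

$$b=e^{\gamma h_0/2},\qquad y=e^{\gamma h/2},\qquad \rho(v)=\sqrt{(v^2-1)(v^2-b^2)},$$

and define

$$\theta(h_0,h)=\frac{\int_y^\infty dv/\rho(v)}{\int_b^\infty dv/\rho(v)}\in(0,1].\tag{2}$$

This is the probability that planar Brownian motion started at $h$ hits $[0,h_0]$ before leaving $\Sigma$. It decreases in $h$. It tends to one when events become rare with $h/h_0$ fixed, and to zero as $\Gamma\to\infty$ with $h_0<h$ fixed.

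For example, suppose survival in the OS is $0.90$ at $\tau$ and $0.81$ at $T$, which doubles the cumulative hazard. Then $\theta\approx0.65$ for $\Gamma=2$ and $\theta\approx0.52$ for $\Gamma=5$.

Next, let

$$J=\int_1^b\frac{dv}{|\rho(v)|},\qquad \ell=\frac\pi J\int_b^\infty\frac{dv}{\rho(v)},\qquad \beta(v)=\frac\pi J\int_v^b\frac{du}{|\rho(u)|}.$$

For $h>h_0$, $\theta=\theta(h_0,h)$ and an integer $N\ge1$, define weights on $(1,b)$ by

$$m_N(v)=e^{N\ell(1-\theta)}\,\frac{2y\cos(N\beta(v))}{\pi(y^2-v^2)}\sqrt{\frac{(y^2-b^2)(v^2-1)}{(y^2-1)(b^2-v^2)}}.$$

**Lemma 2.** *We have $\int_1^b|m_N|\le be^{N\ell(1-\theta)}$. Every bounded analytic $f$ on $\Sigma$ satisfies*
$$\Big|f(h)-\int_1^b f\big(\tfrac2\gamma\log v\big)\,m_N(v)\,dv\Big|\le e^{-N\ell\theta}\sup_\Sigma|f|.$$

**The Signal.** Let $\hat H_a(t\mid x)$ be any fit of $H_a$ computed from the OS. It is independent of the trial, and we treat it as fixed. We require it to be continuous and nondecreasing in $t$, to vanish at $t=0$, and to satisfy

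$$0<h_-\le\hat H_a(\tau\mid x)\le\hat H_a(T\mid x)\le h_+.$$

Its error is

$$d(x)=\max_a\sup_{t\le T}\big|e^{-\hat H_a(t\mid x)}-\bar F_{1,a}(t\mid x)\big|.$$

Fix $P_X$ and the trial's randomization and censoring laws. Let $\mathcal P$ be the set of distributions that satisfy Assumptions 1–3 and $\mathbb E[d(X)]\le\eta$. The case $\eta=0$ corresponds to an OS of unlimited size. Set

$$\varepsilon=n^{-1/2}+\eta,\qquad \theta_*=\min_a\operatorname*{ess\,inf}_x\ \theta\big(\hat H_a(\tau\mid x),\hat H_a(T\mid x)\big),$$

and assume $\varepsilon<1$. The exponent $\theta_*$ is positive and can be computed before the trial is run.

For a trial patient and a time $t>\tau$, take $h_0=\hat H_a(\tau\mid X)$, $h=\hat H_a(t\mid X)$ and $N=\lceil\log(1/\varepsilon)/\ell\rceil$. Let $t_v\le\tau$ be the first time at which $\hat H_a(\cdot\mid X)$ reaches $\frac2\gamma\log v$. Define

$$\psi_a(t)=e^{-h}\int_1^b v^{2/\gamma}\,\xi_a(t_v)\,m_N(v)\,dv,\tag{3}$$

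and set $\psi_a(t)=\xi_a(\tau)$ if $h=h_0$. Let $C_0$ be the maximum of $be^\ell$ over $h_0\in[h_-,h_+]$.

**Theorem 2.** *For every distribution in $\mathcal P$ and $t\in(\tau,T]$, with $\theta=\theta(h_0,h)$,*
$$|\psi_a(t)|\le\kappa^{-2}C_0\,e^{h_0-h}\varepsilon^{\theta-1},$$
$$\big|\mathbb E[\psi_a(t)\mid X]-\bar F_{0,a}(t\mid X)\big|\le KBe^{-h}\varepsilon^\theta+B(1+C_0\varepsilon^{\theta-1})\,d(X).$$

The signal is nearly unbiased at every covariate value, although we never estimate the confounder's distribution or any regression in the trial.

**Certifying the OS.** Let $k$ be a measurable positive semidefinite kernel with $k(x,x)\le1$ and separable reproducing kernel Hilbert space. Following Muandet et al. (2020), measure the long-term bias by

$$\mathbb M=\sup_{\|f\|_k\le1}|\mathbb E[D(X)f(X)]|.$$

Define

$$\psi=\psi_1(T)-\psi_0(T)-e^{-\hat H_1(T\mid X)}+e^{-\hat H_0(T\mid X)},\qquad \hat{\mathbb M}^2=\frac1{n^2}\sum_{i,j}\psi^{(i)}k(X_i,X_j)\psi^{(j)},$$

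where superscripts index the trial patients.

**Theorem 3.** *Let $W=C_0\varepsilon^{\theta_*-1}$ and $\alpha\in(0,1)$, and put*
$$r_\alpha=2KB\varepsilon^{\theta_*}+6BW\eta+\frac{2W}{\kappa^2\sqrt{n\alpha}}=O(\varepsilon^{\theta_*}).$$
*For every distribution in $\mathcal P$, we have $P(|\hat{\mathbb M}-\mathbb M|>r_\alpha)\le\alpha$. The trial average of $\psi_1(T)-\psi_0(T)$ estimates $\mathrm{ATE}_T$ with mean absolute error at most $C\varepsilon^{\theta_*}$, where $C$ depends only on $\Gamma,B,\kappa,h_-,h_+$.*

> **Algorithm 1: Benchmarking at a horizon $T>\tau$**
>
> **Input:** both studies, bounds $\Gamma,B,\eta$, level $\alpha$, tolerance $r$.
>
> 1. Fit $\hat H_a$ on the OS.
> 2. Compute the signals (3) for each trial patient, and average their contrast to estimate $\mathrm{ATE}_T$.
> 3. Falsify the hypothesis $D=0$ if $\hat{\mathbb M}>r_\alpha$.
> 4. Certify that $\mathbb M\le r$ if $\hat{\mathbb M}+r_\alpha\le r$.

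The signal is linear in $\xi_a$. An additional error of order $\eta$ in its conditional mean or in (1), uniformly in time, therefore leaves the rate unchanged. This covers estimated censoring weights and small departures from Assumption 2.

### 3.3 Optimality

One might expect the special form of the link to allow a better rate than analyticity alone. It does not, because averages of links from binary confounders already contain a small multiple of every sufficiently regular function on $\Sigma$.

Call a link *binary* if $\mu$ and $\nu$ are supported on $\{1,\Gamma\}$ and $|d\nu/d\mu-1|\le\lambda_0$, where $\lambda_0=\min(1/2,B-1)$.

**Lemma 3.** *There is $c_0=c_0(\Gamma,B)>0$ with the following property. Suppose $f$ is analytic on $\Sigma$ and real on $\mathbb R$, and that for some real $z_0$,*
$$|f^{(j)}(z)|\le c_0(1+|z-z_0|)^{-3},\qquad z\in\Sigma,\quad j=0,1,2,3.$$
*Then $h\mapsto1+f(h)-f(0)$ is a probability mixture of binary links.*

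In the next result, estimators and tests may be any functions of $\hat H$ and the trial data.

**Theorem 4 (Minimax rate).** *Suppose $P_X$ has no atoms and $\theta_*<1$. As $\varepsilon\to0$,*
$$\inf_{\widehat{\mathrm{ATE}}}\ \sup_{\mathcal P}\ \mathbb E\big|\widehat{\mathrm{ATE}}-\mathrm{ATE}_T\big|=\varepsilon^{\theta_*+o(1)}.$$
*Suppose further that, for some $a$, the pair $(\hat H_a(\tau\mid X),\hat H_a(T\mid X))$ has an atom at which $\theta=\theta_*$. Then the minimax risk lies between $c\,\varepsilon^{\theta_*}/\log^3(1/\varepsilon)$ and $C\varepsilon^{\theta_*}$.*

*The lower bounds also hold for testing. There are $P_0\in\mathcal P$ with no hidden bias and $r=\varepsilon^{\theta_*+o(1)}$ such that every test satisfies*
$$P_0(\mathrm{reject})+\sup_{P\in\mathcal P:\ |\mathbb E D(X)|\ge r}P(\mathrm{accept})\ge1-o(1).$$

*Proof Sketch.* We construct a bounded analytic function that has size about $\varepsilon$ during follow-up and $\varepsilon^{\theta}$ at the horizon. Lemma 3 writes a multiple of it as an average of binary links. We assign these links at random to many small covariate cells. The trial rarely sees a cell twice, so it observes only the average, which it cannot distinguish from an unbiased OS.

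The theorem holds for every fit $\hat H$ meeting the stated conditions. When $\eta=0$, the distributions in the proof can all be given the same law of OS data, so no amount of observational data improves the rate.

Demirel et al. (2024) define the treatment effect through mean survival times. That target requires extrapolation over the whole lifetime, which is much harder.

**Theorem 5 (Life expectancy).** *Suppose $P_X$ has no atoms and $H_a(t\mid x)$ is known for all $t\ge0$. Suppose $h_-\le H_a(\tau\mid x)\le h_+$, and that the OS hazard after $\tau$ exists and lies in $[c_-,c_+]\subset(0,\infty)$. Under Assumptions 1–3, the minimax mean absolute error for $\mathbb E[Y(1)-Y(0)]$ is bounded above and below by constant multiples of*
$$(\log n)^{-2/(\Gamma-1)}.$$

Both lower bounds use confounding that varies across many covariate values. With only a few strata, each link can be fitted separately.

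**Proposition 1.** *Suppose $X$ takes finitely many values and $\eta=0$. There is an estimator of $\mathrm{ATE}_T$ whose error, at each fixed distribution in $\mathcal P$, is $O_P(n^{-1/2+\delta})$ for every $\delta>0$.*

## 4 RELATED WORK

Other methods that join a short experiment with a long confounded study rely on short-term outcomes or additional measurements. Athey et al. (2020) assume that a short-term outcome accounts for the confounding. Ghassami et al. (2022) assume equal confounding in the short and long term, or use an instrument or a proxy. Imbens et al. (2022) use several short-term outcomes as proxies, and Kawato (2026) uses a measurement shared by both studies. For survival outcomes, the usual practice is to specify how the hazards of two populations are related (Jackson et al., 2017; Deaner and Ku, 2024). Sensitivity analyses give bounds without a trial (Baitairian et al., 2026). We use only the event times and derive the relation between the curves from the hidden-risk model.

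Eliminating an unknown monotone transformation, as in (1), is the idea behind Elbers and Ridder (1982) and Athey and Imbens (2006). Identification by analytic continuation appears in Arellano and Bonhomme (2017).

Power laws for continuation from noisy data are classical when the domain of analyticity is given. See Demanet and Townsend (2019), Grabovsky and Hovsepyan (2019), Trefethen (2020) and, for Laplace transforms with a known argument, Brown and Grabovsky (2024). Lemma 2 is a formula of the type introduced by Carleman (1926) and Goluzin and Krylov (1933). The extremal function in Theorem 4 is an elliptic analogue of a Chebyshev polynomial (Akhiezer, 1990).

Our lower bounds follow the duality between linear estimators and mixtures in Donoho and Liu (1991) and Polyanskiy and Wu (2019), with random covariate cells as in Robins and Ritov (1997). To our knowledge, the determination of the sharp domain under an unknown baseline hazard (Lemmas 1 and 3) and the resulting rates are new.

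## 5 CONCLUSION

Under proportional hidden risk, a short trial can verify and correct an OS at later times. At a fixed horizon the error decays polynomially, with the exponent (2). For life expectancy it decays only logarithmically. This gives a statistical reason to report effects at fixed horizons.

These results have limits. Assumption 2 cannot be checked after $\tau$, and a confounder that begins to act only then escapes any benchmark. The analyst must supply $\Gamma$, and the certificate also needs $B$ and $\eta$. We have not optimized constants or evaluated the method on data. The exact logarithmic factor in Theorem 4 and the minimax rate for finitely many strata remain open.

# Appendix

## A PROOFS

The constants $c,C>0$ may change from line to line. They never depend on $n$, $\eta$ or $N$.

### A.1 Theorem 1

The function $\varphi$ is an increasing bijection of $[0,\infty)$. On $(0,\infty)$ it is real analytic with positive derivative. Hence the link is real analytic on $(0,\infty)$.

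Assumption 3 identifies $H_a$ on $[0,T]$ and $\bar F_{0,a}$ on $[0,\tau]$. Since $H_a$ is continuous, (1) identifies the link on $[0,H_a(\tau\mid x)]$, and so everywhere. Then (1) gives $\bar F_{0,a}$ on $[0,T]$.

If the curves agree on $[0,\tau]$, then $L_\mu=L_\nu$ on a nondegenerate interval. Uniqueness of Laplace transforms gives $\mu=\nu$. ∎

### A.2 Lemma 1

Let $z=r+iq\in\Sigma$. By symmetry we may take $q\ge0$. The numbers $e^{-zw}$, $w\in[1,\Gamma]$, have arguments in $[-\Gamma q,-q]$, an interval of length $\gamma q<\pi$. So $L_\mu(z)$ and $-L_\mu'(z)$ lie in that sector and are nonzero. Thus $\varphi$ is analytic on $\Sigma$, its derivative does not vanish, and

$$q\le\operatorname{Im}\varphi(z)\le\Gamma q.\tag{4}$$

Let $\Omega=\{z\in\Sigma:\varphi(z)\in\Sigma\}$. We claim that

$$L_\mu(r)/K\le|L_\mu(z)|\le L_\mu(r),\qquad z\in\Omega.\tag{5}$$

The upper bound is immediate. For the lower bound, put

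$$\bar w=\frac{\Gamma+1}2,\qquad u=\frac{\pi-\gamma q}2,\qquad \omega=\frac\pi2-\bar wq+\operatorname{Im}\varphi(z).$$

By (4), $\omega>0$. Since $\operatorname{Im}\varphi(z)<\pi/\gamma$, we also have $\omega\le u(\Gamma+1)/\gamma$. Now

$$|L_\mu(z)|\sin\omega=\operatorname{Re}\big(e^{i\bar wq}L_\mu(z)\big)=\int e^{-rw}\cos\big(q(\bar w-w)\big)\,\mu(dw)\ge L_\mu(r)\sin u.$$

The inequalities $\sin\omega\le\omega$ and $\sin u\ge2u/\pi$ give (5).

Suppose $\varphi(z)$ lies in a given compact subset of $\Sigma$. Then (4) keeps $|q|$ bounded away from $\pi/\gamma$. Also $\varphi(0)=0$ and $\varphi'\ge1$ on $\mathbb R$, so (5) gives
$$|r|\le|\varphi(r)|\le|\operatorname{Re}\varphi(z)|+\log K.$$
Hence $\varphi:\Omega\to\Sigma$ is a proper local homeomorphism, and therefore a covering map. Since $\Sigma$ is simply connected, $\varphi$ maps the component of $\Omega$ containing $\mathbb R$ biholomorphically onto $\Sigma$.

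This extends $R_{a,x}=(L_\nu/L_\mu)\circ\varphi^{-1}$ to $\Sigma$. As $\nu\le B\mu$, we have $|L_\nu(z)|\le BL_\mu(r)$, and (5) gives $|R_{a,x}|\le KB$. Finally, the map in the last claim is $L_\nu\circ L_\mu^{-1}$. Its slope is $L_\nu'/L_\mu'\in[0,B]$. ∎

### A.3 Lemma 2

Take the branch of $\rho$ on $\mathbb C\setminus([-b,-1]\cup[1,b])$ that is positive on $(b,\infty)$, and define

$$\Phi(v)=\exp\Big(\frac\pi J\int_b^v\frac{du}{\rho(u)}\Big).$$

The integral has periods $\pm2iJ$ around the two slits, so $\Phi$ is single valued. It tends to $e^\ell$ at infinity, and it has three further properties.

1. On the upper and lower sides of $[1,b]$ we have $\rho=\pm i|\rho|$, so $\Phi=e^{\pm i\beta(v)}$.
2. On the imaginary axis $\rho$ is real, so $|\Phi|$ is constant there and equals $e^\ell$.
3. By (2), $\Phi(e^{\gamma h/2})=e^{\ell(1-\theta(h_0,h))}$ for $h\ge h_0$.

By the maximum principle, $1\le|\Phi|\le e^\ell$ on the slit right half-plane.

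Let $\sigma(v)=(v^2-1)/\rho(v)$. Then $\sigma(y)>1$, $|\sigma|\le1$ on the imaginary axis, and $\sigma=\mp i|\sigma|$ on the two sides of $[1,b]$. The function $\tilde f(v)=f(\frac2\gamma\log v)$ is bounded and analytic for $\operatorname{Re}v>0$. Apply the residue theorem to

$$\tilde f(v)\,\Phi(v)^{-N}\sigma(v)\,\frac{2y}{v^2-y^2}$$

on $\{\operatorname{Re}v>\delta\}\setminus[1,b]$, with $0<\delta<1$. The integrand is $O(|v|^{-2})$ at infinity and has an integrable singularity at $b$. We obtain

$$\tilde f(y)\Phi(y)^{-N}\sigma(y)=\frac1\pi\int_1^b\tilde f(v)\cos(N\beta(v))\,|\sigma(v)|\,\frac{2y}{y^2-v^2}\,dv+E_\delta,$$

where $E_\delta$ is the contribution of the line $\operatorname{Re}v=\delta$. By property 2 and dominated convergence,

$$\limsup_{\delta\to0}|E_\delta|\le e^{-N\ell}\sup|f|\cdot\frac1{2\pi}\int_{\mathbb R}\frac{2y\,dt}{t^2+y^2}=e^{-N\ell}\sup|f|.$$

Multiplying by $\Phi(y)^N/\sigma(y)$ proves the approximation bound.

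For the norm, substitute $u=v^2$, note that $2\,dv\le du$, and use

$$\frac1\pi\int_1^{b^2}\sqrt{\frac{u-1}{b^2-u}}\,\frac{du}{y^2-u}=\sigma(y)-1.$$

This gives

$$e^{-N\ell(1-\theta)}\int_1^b|m_N|\le y\big(1-\sigma(y)^{-1}\big)\le y\big(1-\sigma(y)^{-2}\big)=\frac{y(b^2-1)}{y^2-1}\le b.\qquad∎$$

### A.4 Theorem 2

Suppose first that $h>h_0$. The choice of $N$ gives $e^{-N\ell\theta}\le\varepsilon^\theta$ and $\int|m_N|\le C_0\varepsilon^{\theta-1}$. Since $v^{2/\gamma}\le e^{h_0}$ on $(1,b)$, the first claim follows.

By (1) and the Lipschitz bound of Lemma 1, for every $u\le T$,

$$\big|\bar F_{0,a}(u\mid X)-e^{-\hat H_a(u\mid X)}R_{a,X}(\hat H_a(u\mid X))\big|\le B\,d(X).\tag{6}$$

Apply (6) at $u=t_v$. It shows that $\mathbb E[\psi_a(t)\mid X]$ is within $BC_0\varepsilon^{\theta-1}d(X)$ of

$$e^{-h}\int_1^bR_{a,X}\big(\tfrac2\gamma\log v\big)\,m_N(v)\,dv.$$

By Lemmas 1 and 2, this quantity is within $KBe^{-h}\varepsilon^\theta$ of $e^{-h}R_{a,X}(h)$. Applying (6) at $u=t$ proves the second claim.

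If $h=h_0$, then $\theta=1$. Use (6) at $\tau$ and at $t$, together with $C_0\ge1$. ∎

### A.5 Theorem 3

At most one of $\psi_0(T)$ and $\psi_1(T)$ is nonzero. Theorem 2 and $B,W\ge1$ therefore give

$$|\psi|\le2W/\kappa^2,\qquad \mathbb E\big|\mathbb E[\psi\mid X]-D(X)\big|\le2KB\varepsilon^{\theta_*}+6BW\eta.$$

The quantities $\hat{\mathbb M}$ and $\mathbb M$ are the norms of $n^{-1}\sum_i\psi^{(i)}k(X_i,\cdot)$ and $\mathbb E[D(X)k(X,\cdot)]$. The mean of the first element is within $2KB\varepsilon^{\theta_*}+6BW\eta$ of the second. Its mean squared deviation from its mean is at most $4W^2/(\kappa^4n)$. Markov's inequality proves the first claim.

The same bias and variance bounds apply to the average of $\psi_1(T)-\psi_0(T)$. The second claim follows because $W(\eta+n^{-1/2})=C_0\varepsilon^{\theta_*}$. ∎

### A.6 Lemma 3

**Binary links.** The function

$$Q(p)=\frac{\Gamma\log(1-p)-\log p}{\gamma}$$

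is a decreasing bijection from $(0,1)$ to $\mathbb R$. Write $p(\cdot)$ for its inverse. For $u\in\mathbb R$ and $|\lambda|\le\lambda_0$, set

$$\mu\{\Gamma\}=p(u),\qquad \nu\{\Gamma\}=p(u)+\lambda p(u)(1-p(u)),$$

with the remaining mass at $1$. The density $d\nu/d\mu$ equals $1+\lambda(1-p(u))$ at $\Gamma$ and $1-\lambda p(u)$ at $1$, so the link is binary.

Let $h=\varphi(z)$ and $\tilde p=p(u)e^{h-\Gamma z}$. Then $1-\tilde p=(1-p(u))e^{h-z}$, which gives $Q(\tilde p)=u+h$. The link is the mean of $d\nu/d\mu$ under the weights $\tilde p$ and $1-\tilde p$. Hence

$$R(h)=1+\lambda\{p(u+h)-p(u)\}.\tag{7}$$

**Deconvolution.** If $V$ is uniform on $(0,1)$, then $Q(V)$ has the bounded continuous density $-p'$. Its Fourier transform is a beta integral:

$$\chi(\omega)=\mathbb E\,e^{-i\omega Q(V)}=\mathrm{Beta}(1+i\omega/\gamma,\ 1-i\omega\Gamma/\gamma).$$

The reflection formula for the gamma function gives

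$$|\chi(\omega)|^2=\frac{\pi\omega/\gamma}{\sinh(\pi\omega/\gamma)}\cdot\frac{\pi\Gamma\omega/\gamma}{\sinh(\pi\Gamma\omega/\gamma)}\cdot\frac{\sinh(\pi\omega)}{\pi\omega(1+\omega^2)}\ge\frac{c\,e^{-2\pi|\omega|/\gamma}}{1+|\omega|}.$$

The logarithmic growth of the digamma function gives $|\chi'/\chi|\le C\log(2+|\omega|)$. Therefore

$$|1/\chi|+|(1/\chi)'|\le C(1+|\omega|)e^{\pi|\omega|/\gamma}.$$

Suppose first that $z_0=0$, and let $\hat f(\omega)=\int f(h)e^{-i\omega h}dh$. Shift the contour towards the boundary of $\Sigma$ and integrate by parts three times. Doing this for both $f(z)$ and $zf(z)$ gives

$$|\hat f(\omega)|+|\hat f'(\omega)|\le Cc_0(1+|\omega|)^{-3}e^{-\pi|\omega|/\gamma}.$$

Define the real function $g$ by $\hat g=i\omega\hat f/\chi$. Then $|\hat g|+|\hat g'|\le Cc_0/(1+|\omega|)$. By Cauchy–Schwarz and Plancherel, $\|g\|_1\le Cc_0$. We also have $f'=g*(-p')$. Translating $g$ gives the same conclusions for any $z_0$.

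With $\tilde g(u)=-g(-u)$, integration yields

$$f(h)-f(0)=\int\tilde g(u)\{p(u+h)-p(u)\}\,du.$$

Choose $c_0$ so that $\|g\|_1\le\lambda_0$. If $g=0$, use the link $1$. Otherwise draw $u$ with density $|\tilde g|/\|g\|_1$ and set $\lambda=\|g\|_1\operatorname{sign}\tilde g(u)$. The average of (7) is then $1+f(h)-f(0)$. ∎

### A.7 Theorem 4

Theorem 3 gives the upper bound. Let $P_0$ have $w_a\equiv1$ and $\Lambda_a=\hat H_a$, with $U$ constant, and let $\mathbb P_0$ be its law for one trial observation. By symmetry we perturb only arm $1$.

**Lemma A.1.** *Suppose $P_X$ has no atoms, $P_X(E)>0$, and $\bar R$ is a mixture of binary links. For $x\in E$, let $H(\cdot\mid x)$ be a continuous cumulative hazard with $|e^{-H}-e^{-\hat H_1}|\le\eta$ on $[0,T]$. Let $\bar{\mathbb P}$ be the law of one trial observation when the treated survival curve on $E$ is $e^{-H}\bar R(H)$ and all other curves are as under $P_0$.*

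1. *For fixed $n$, there is a sequence of priors on $\mathcal P$ under which the law of the trial sample tends to $\bar{\mathbb P}^n$ in total variation, and $\mathrm{ATE}_T$ tends in probability to its value for these curves. Under the conditions of Theorem 5, with $H=H_1$, the same holds for $\mathbb E[Y(1)-Y(0)]$.*
2. *If $H=\hat H_1$ and $|\bar R-1|+|\bar R'|\le\varrho$ on $[0,H(\tau\mid x)]$ for all $x\in E$, then $\chi^2(\bar{\mathbb P}\,\|\,\mathbb P_0)\le\varrho^2$.*

*Proof.* Split $E$ into $M$ cells of equal probability. For each cell, independently draw a pair $(\mu,\nu)$ from the mixture.

On that cell, let $U\in\{1,\Gamma\}$ have law $\mu$ in the treated arm of the OS. Let it have law $\nu$ in the trial and in the OS control arm. Set $w_1=U$, $w_0=1$, $\Lambda_1=\varphi^{-1}(H)$ and $\Lambda_0=\hat H_0$. Outside $E$, use $P_0$. Draw censoring times independently of $U$ and the potential outcomes, given $(X,A,S)$. The treated OS curve on $E$ equals $e^{-H}$ for every draw, so the resulting distribution belongs to $\mathcal P$.

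Two trial patients share a cell with probability at most $n^2/M$. Given covariates in distinct cells, their links are independent draws from the mixture. So the sample law is within $n^2/M$ of $\bar{\mathbb P}^n$. Each target is a constant plus a sum of $M$ independent terms of size $O(1/M)$, with the stated mean. Letting $M\to\infty$ proves part 1.

For part 2, consider the law of $(X,A,\min(Y,\tau))$ for treated patients in $E$. Its likelihood ratio against $P_0$ is $\bar R(H)-\bar R'(H)$ at events before $\tau$, and $\bar R(H(\tau\mid X))$ for survivors. Elsewhere the ratio is one. It is therefore within $\varrho$ of one, and further censoring cannot increase the divergence. ∎

**Step 1: A set of patients.** Fix $\delta\in(0,1-\theta_*)$. By continuity of $\theta$ and the definition of $\theta_*$, there are $0<h_0<h_1\le h_2$ such that $\theta:=\theta(h_0,h_1)\le\theta_*+\delta$ and

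$$E=\{x:\hat H_1(\tau\mid x)\le h_0,\ \ h_1\le\hat H_1(T\mid x)\le h_2\}$$

has positive probability. Under the atom condition we can take $\theta=\theta_*$.

Define $b$, $\ell$ and $\Phi$ from this $h_0$. Let $\varepsilon'=\max(n^{-1/2},\eta)\in[\varepsilon/2,\varepsilon]$ and $N=\lceil\log(1/\varepsilon')/\ell\rceil$.

**Step 2: An extremal function.** By property 1 in Section A.3, $\Psi=(\Phi+\Phi^{-1})/2$ extends continuously across $[1,b]$. It therefore extends analytically, and it equals $\cos\beta$ there. With $\mathsf T_N$ the Chebyshev polynomial, $\mathsf T_N(\Psi)=(\Phi^N+\Phi^{-N})/2$. Put

$$f(z)=e^{-z^2}e^{-N\ell}\,\mathsf T_N\big(\Psi(e^{\gamma z/2})\big).$$

On $[-1,1]$ we have $|\mathsf T_N|\le1$ and $|\mathsf T_N'|\le N^2$. Together with property 3, this gives

$$|f|\le e^{-N\ell}\ \text{ and }\ |f'|\le CN^2e^{-N\ell}\ \text{ on }[0,h_0],\qquad f\ge c\,e^{-N\ell\theta}\ \text{ on }[h_1,h_2].\tag{8}$$

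The function $|v/\rho(v)|$ is bounded for $\pi/2\le|\arg v|\le3\pi/4$. Integrating along circular arcs from the imaginary axis shows that, for large $N$,

$$\big|\log|\Phi(e^{\gamma z/2})|\big|\le\ell+C/N\qquad\text{when }|\operatorname{Im}z|\le\pi/\gamma+1/N.$$

Hence $|f(z)|\le Ce^{-(\operatorname{Re}z)^2}$ on this wider strip. Cauchy's estimates on discs of radius $1/N$ give $|f^{(j)}(z)|\le CN^3(1+|z|)^{-3}$ on $\Sigma$ for $j\le3$.

By Lemma 3, with $c_N=cN^{-3}\le1/4$, the function

$$\bar R=1+c_N(f-f(0))$$

is a mixture of binary links. Write $G(h)=e^{-h}\bar R(h)$.

**Step 3: The trial cannot see the perturbation.** If $\eta\le n^{-1/2}$, take $H=\hat H_1$. By (8), part 2 of Lemma A.1 applies with $\varrho\le Cn^{-1/2}/N$. Then $n\varrho^2\to0$, so $\bar{\mathbb P}^n$ and $\mathbb P_0^n$ have total variation distance $o(1)$.

If $\eta>n^{-1/2}$, we hide the perturbation in the error of the fit. As a function of $e^{-h}$, $G$ is a bijection of $(0,1]$ with slope in $[1/2,3/2]$, because every binary link has this property. For $t\le\tau$, define $H$ by

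$$G(H(t\mid x))=e^{-\hat H_1(t\mid x)}.$$

After $\tau$, give $H$ the same increments as $\hat H_1$. Then $\bar{\mathbb P}=\mathbb P_0$. For $t\le\tau$, (8) gives

$$|e^{-H}-e^{-\hat H_1}|\le2|G(\hat H_1)-e^{-\hat H_1}|\le4c_Ne^{-N\ell}\le\eta.\tag{9}$$

The left side does not increase after $\tau$, so Lemma A.1 applies.

**Step 4: The long-term effect changes.** In both cases, (8), (9) and the slope bound show that, on $E$,

$$G(H(T\mid x))-e^{-\hat H_1(T\mid x)}\ge c_N\big(c\,e^{-N\ell\theta}-Ce^{-N\ell}\big).$$

Since $\theta<1$, the first term dominates. Thus $\mathrm{ATE}_T$ for the averaged curves exceeds its value under $P_0$ by at least $4r$, where

$$r=c\,\varepsilon^\theta/\log^3(1/\varepsilon).$$

By (9), the OS contrast changes by only $o(r)$.

By Lemma A.1, there is a prior on $\mathcal P$ whose sample law is within $o(1)$ of $\mathbb P_0^n$. With prior probability $1-o(1)$, $\mathrm{ATE}_T$ exceeds its null value by at least $2r$ and $\mathbb E D(X)\ge r$. The two error probabilities of any test therefore sum to at least $1-o(1)$.

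Apply this to the test that rejects when an estimator exceeds the null value by more than $r$. It follows that the estimator has worst-case risk at least $(1/2-o(1))r$. Letting $\delta\to0$ completes the proof. ∎

### A.8 Theorem 5

**Upper bound.** Take $\hat H=H$ and $\varepsilon=n^{-1/2}$. Estimate $\mathbb E[Y(a)]$ by the trial average of

$$\int_0^\tau\xi_a(t)\,dt+\int_\tau^\infty\psi_a(t)\,dt.$$

The proof of Theorem 2 uses $h_+$ only to bound $h_0$, so it applies at every $t>\tau$. The bias and the standard deviation are therefore at most

$$Cn^{-1/2}+C\sup_x\int_\tau^\infty e^{-H_a(t\mid x)}\,\varepsilon^{\theta(H_a(\tau\mid x),\,H_a(t\mid x))}\,dt.$$

Since $\rho(v)\le v^2$ for $v\ge b$, (2) gives $\theta(h_0,h)\ge ce^{-\gamma h/2}$ uniformly over $h_0\in[h_-,h_+]$. Change variables to $h$, and then to $u=e^{-\gamma h/2}$. The integral is at most

$$\frac{2}{\gamma c_-}\int_0^1u^{2/\gamma-1}e^{-cu\log n}\,du\le C(\log n)^{-2/\gamma}.$$

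**Lower bound.** Let

$$F(v)=\frac{e^{-1/v}v^4}{(1+v)^5},\qquad z_n=h_++\frac2\gamma\log\log n,\qquad f(z)=c_1F\big(e^{\gamma(z-z_n)/2}\big).$$

For $\operatorname{Re}v>0$ we have $|e^{-1/v}|\le1$ and $|1+v|\ge\max(1,|v|)$. Hence

$$|(v\,d/dv)^jF(v)|\le C\min(|v|,1/|v|),\qquad j\le3.$$

For a small constant $c_1$, Lemma 3 applies with $z_0=z_n$. So $\bar R=1+f-f(0)$ is a mixture of binary links.

For $z\in[0,h_+]$, the argument of $F$ is at most $1/\log n$. Thus $|f|+|f'|\le C/n$ there. Apply Lemma A.1 with $E$ the whole covariate space and $H=H_1$. The distance between $\bar{\mathbb P}^n$ and $\mathbb P_0^n$ is $o(1)$.

On the real line $f\ge0$, and $f\ge c$ on $[z_n,z_n+1]$. The clock spends time at least $1/c_+$ in this interval. The mean survival time of treated patients therefore increases by

$$\mathbb E\int_0^\infty e^{-H_1}\{f(H_1)-f(0)\}\,dt\ge ce^{-z_n}-C/n\ge c(\log n)^{-2/\gamma}.$$

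The testing argument at the end of Section A.7 finishes the proof. ∎

### A.9 Proposition 1

Fix an arm and a stratum. Let $h_0$ and $h$ be the clock values at $\tau$ and $T$. Let $\mathcal G$ be the set of functions $L_\nu\circ(-\log L_\mu)^{-1}$, with $\mu$ and $\nu$ probability measures on $[1,\Gamma]$. Let $G\in\mathcal G$ be the true one.

By the Dvoretzky–Kiefer–Wolfowitz inequality, the stratum average of $\xi_a(t)$ is within $O_P(n^{-1/2})$ of $G(H_a(t))$, uniformly over $t\le\tau$. Choose $\hat G\in\mathcal G$ that minimizes this uniform distance up to $n^{-1/2}$. Then

$$\sup_{[0,h_0]}|\hat G-G|=O_P(n^{-1/2}).$$

We estimate survival at $T$ by $\hat G(h)$ and average over the empirical strata. The case $h=h_0$ is immediate. For $h>h_0$, it suffices to rule out a $\delta>0$ and a sequence $G_j\in\mathcal G$ with

$$e_j:=\sup_{[0,h_0]}|G_j-G|\to0,\qquad |G_j(h)-G(h)|>e_j^{1-\delta}.$$

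Suppose such a sequence exists. Along a subsequence, its measures $(\mu_j,\nu_j)$ converge weakly to some $(\mu,\nu)$, and their Laplace transforms converge locally uniformly on $\mathbb C$. The limit represents $G$ on $[0,h_0]$, and hence everywhere by analyticity. We use this representation of $G$. Put

$$\varphi=-\log L_\mu,\qquad \varphi_j=-\log L_{\mu_j},\qquad I=[0,\varphi^{-1}(h_0)/2],\qquad z_*=\varphi^{-1}(h).$$

The zeros of $L_\mu'$ form a discrete set containing no real point. Planar Brownian motion from $z_*$ almost surely hits $I$ and never meets this set. We can therefore choose a bounded domain $\Omega$ containing $I$ and $z_*$, whose closure avoids the zeros, such that the motion hits $I$ before leaving $\Omega$ with probability greater than $1-\delta/2$.

For large $j$, the inverse function theorem gives analytic maps $\zeta_j$ on $\Omega$ with $L_\mu\circ\zeta_j=L_{\mu_j}$. They converge uniformly to the identity and are real at real points. The analytic functions

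$$D_j=L_{\nu_j}-L_\nu\circ\zeta_j$$

tend uniformly to zero on $\Omega$. At nonnegative real points, $D_j=(G_j-G)\circ\varphi_j$. Hence, for large $j$, we have $|D_j|\le1$ on $\Omega$ and $|D_j|\le e_j$ on $I$.

Apply the two-constants theorem at $\varphi_j^{-1}(h)$, which tends to $z_*$. It gives $|G_j(h)-G(h)|\le e_j^{1-\delta}$ for large $j$, a contradiction. ∎
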